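# The thresholds of the Client–Waiter and Waiter–Client odd cycle games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the threshold bias of the Client–Waiter odd cycle game on $K_n$ is exactly $\lceil n/2\rceil-1$. This proves a conjecture of Hefetz, Krivelevich and Tan in exact form. We also determine the asymptotic threshold bias of the Waiter–Client game for cycles with any fixed set of lengths. It is approximately $1.0333n$ for all cycles and $1.0050n$ for odd cycles, so neither threshold is $(1+o(1))n$. The latter results follow from an asymptotically sharp winning criterion for Waiter, which also gives the leading constant in the $H$-game for every strictly balanced graph $H$.

## 1. Introduction

Both games are played on a finite board with a bias $q\ge1$. Unless stated otherwise, the board is $E(K_n)$. In each round Waiter offers some free (unclaimed) elements, Client takes one of them, and Waiter takes the rest. Play continues until no element is free.

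- In a **Client–Waiter game**, an offer has between $1$ and $q+1$ elements. Client wins if he claims a whole winning set. The threshold bias $b_{CW}$ is the least $q$ for which Waiter wins.
- In a **Waiter–Client game**, an offer has exactly $q+1$ elements. When fewer remain, Waiter takes them all. Waiter wins if Client claims a whole winning set. The threshold bias $b_{WC}$ is the least $q$ for which Client wins.

Both games are monotone in $q$; see [5, 8].

### The Client–Waiter game

Hefetz, Krivelevich and Tan [8] proved that
$$
\Big(\frac1{4\ln 2}-o(1)\Big)n\le b_{CW}(\text{odd cycle})\le \lceil n/2\rceil-1,
$$
where $1/(4\ln2)\approx0.361$. They conjectured that the threshold is $(1/2-o(1))n$. Corsten, Mond, Pokrovskiy, Spiegel and Szabó [7] proved the conjecture under *connected rules*, in which Waiter may only offer edges touching Client's graph. We prove it with no restriction on Waiter.

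**Theorem 1.** For every $n\ge3$, the Client–Waiter odd cycle game on $K_n$ has threshold bias $\lceil n/2\rceil-1$.

### The Waiter–Client game

Bednarska-Bzdęga, Hefetz, Krivelevich and Łuczak [5] showed that Client can keep his graph acyclic when $q\ge1.1n$. Waiter can force a cycle when $q\le(1-\varepsilon)n$ [8]. The conjectured threshold was $(1+o(1))n$; see the open problems in [5, 8]. This is the correct threshold for forcing a giant component [5], a $K_4$-minor or non-planarity [8]. We show that it is wrong for cycles, and even for odd cycles, and we find the correct values.

For a nonempty set $L\subseteq\{3,4,\dots\}$, define
$$
g_L(c)=\sum_{\ell\in L}\frac{c^\ell}{2\ell}\in(0,\infty],
\qquad
c_L=\sup\{c>0:g_L(c)<1\}.
$$

**Theorem 2.** Fix $L$. The Waiter–Client game on $K_n$ whose winning sets are the cycles with length in $L$ has threshold bias $(1/c_L+o(1))n$. In particular:

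| Winning sets | Equation for $c_L\in(0,1)$ | $1/c_L$ |
|---|---|---|
| all cycles | $-\ln(1-c)-c-c^2/2=2$ | $\approx1.0333$ |
| odd cycles | $\operatorname{artanh}c-c=2$ | $\approx1.0050$ |
| even cycles | $-\ln(1-c^2)-c^2=4$ | $\approx1.0034$ |

In the $H$-game the winning sets are the copies of a fixed graph $H$. Bednarska-Bzdęga, Hefetz and Łuczak [6] found the order of magnitude of its Waiter–Client threshold for many graphs, and Nenadov [9] found it in general; see also [10]. These results leave a constant factor undetermined. We determine it when $H$ is *strictly balanced*, that is, when $e(H')/v(H')<e(H)/v(H)$ for every nonempty proper subgraph $H'$. Cliques, cycles and trees are strictly balanced.

**Theorem 3.** If $H$ is strictly balanced with $v$ vertices and $e\ge1$ edges, then
$$
b_{WC}(H)=(1+o(1))\left(\frac{n^v}{|\operatorname{Aut}H|}\right)^{1/e}.
$$
For example, the triangle game has threshold $(6^{-1/3}+o(1))n$.

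The upper bounds in Theorems 2 and 3 come from evaluating a known criterion of Beck (Lemma 4). The new part is the matching strategy for Waiter (Theorem 5).

### Method

The starting point is the work of Adamski and Bednarska-Bzdęga [1] on online Ramsey numbers of odd cycles. They pass from a connected version of their game to the unrestricted version using a potential defined on the bipartitions of the current components. Its constants are tuned so that every merger of two components has a reply that keeps the potential under control.

We follow the same plan for Theorem 1. Our potential averages over all ways of combining the bipartitions of the components, and it carries one unit of credit for each merger still to come.

For Theorems 2 and 3 it is Waiter who controls a potential. She offers elements that have almost the same influence on it, a device that goes back to Beck's work on unbiased games [2, 3]. We show that the total relative error can be made arbitrarily small, uniformly in the bias.

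Throughout, $Q=q+1$.

## 2. Proof of Theorem 1

### Client wins when $q\le\lceil n/2\rceil-2$

In this range $Q\le\lfloor(n-1)/2\rfloor$. If an offered edge closes an odd cycle, Client takes it and wins. We describe his play in the other rounds, during which his graph stays bipartite.

Let $k$ be the number of components of Client's graph, counting isolated vertices. Let $\Sigma$ be the set of unordered partitions of $V(K_n)$ into two parts, one possibly empty, such that every edge of Client crosses the partition. Each component has a unique bipartition, so $|\Sigma|=2^{k-1}$.

For $\sigma\in\Sigma$, let $f(\sigma)$ be the number of free edges lying inside the parts of $\sigma$. Define
$$
\Psi=\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\exp\!\Big(k-1-\frac{2f(\sigma)}Q\Big).
$$

**Initially $\Psi<1$.** At the start $k=n$, and every partition satisfies
$$
f(\sigma)\ge\binom n2-\Big\lfloor\frac{n^2}4\Big\rfloor
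=\Big\lfloor\frac{n-1}2\Big\rfloor\Big\lceil\frac{n-1}2\Big\rceil
\ge\frac{Q(n-1)}2 .
$$
So every exponent is at most $0$. The exponent is negative for the partition with an empty part.

**Client can keep $\Psi$ from increasing.** Consider an offer in which no edge closes an odd cycle. Let $S$ be the set of offered edges that join different components. Every other offered edge joins the two sides of a single component, and hence crosses every $\sigma\in\Sigma$.

If $S=\emptyset$, then $k$, $\Sigma$ and $f$ are unchanged, whichever edge Client takes.

Otherwise, let $p_\sigma$ be the proportion of the edges of $S$ that lie inside the parts of $\sigma$. Suppose Client takes a uniformly random edge of $S$. Then:

- $k$ decreases by one, and $|\Sigma|$ is halved;
- $\sigma$ remains in $\Sigma$ with probability $1-p_\sigma$;
- if it remains, $f(\sigma)$ decreases by $p_\sigma|S|\le p_\sigma Q$.

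Hence the expected new contribution of $\sigma$ to $\Psi$ is at most its old contribution multiplied by
$$
2(1-p_\sigma)\exp(2p_\sigma-1).
$$
This factor is at most $1$, because $2(1-p)=1+(1-2p)\le\exp(1-2p)$. So some edge of $S$ does not increase $\Psi$, and Client takes such an edge.

**Conclusion.** Suppose Client is never offered an edge closing an odd cycle. Then $\Psi<1$ at the end of the game. But at the end no edge is free, so $\Psi=\exp(k-1)\ge1$. This contradiction shows that Client wins.

### Waiter wins when $q\ge\lceil n/2\rceil-1$

This direction is due to [8]. We include a proof that covers every $n$.

First let $n=2m$, so that $Q\ge m$. Waiter maintains the following position. Client's graph consists of a tree $T$, initially a single vertex, together with isolated vertices. No edge within $V(T)$ is free, and every edge between two vertices outside $T$ is free.

The *bundle* of an outside vertex is its set of free edges to $T$. Offering a union of whole bundles preserves the position just described. The vertex whose edge is chosen joins $T$. The other offered bundles then have size $1$, and every bundle that was not offered grows by $1$.

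Before round $i\le m$, the bundle sizes will be
$$
\underbrace{i,\dots,i}_{m-i+1},\qquad
\underbrace{1,\dots,1}_{m-i},\qquad
1,2,\dots,i-1.
$$
This holds for $i=1$. In round $i<m$, Waiter offers one bundle of size $i$ and $m-i$ further bundles of size $1$. This uses $m$ edges and produces the required list for $i+1$.

Before round $m$ the sizes are $1,2,\dots,m$. From then on Waiter offers only the largest bundle, which always has size $m$. Client ends with a tree.

If $n=2m-1$, Waiter adds an imaginary vertex and follows the same strategy, omitting imaginary edges from her offers. If an offer is entirely imaginary, she makes Client's choice herself. Client's real graph is a subgraph of a tree. ∎

The first half of the proof works on any $n$-vertex graph $G$. It shows that Client wins the odd cycle game on $E(G)$ whenever
$$
e(G)-\operatorname{maxcut}(G)>(q+1)(n-1)/2 .
$$

## 3. A sharp winning criterion for Waiter

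We now consider Waiter–Client games on an arbitrary finite board. In any position, put
$$
w(x)=\begin{cases}1&\text{if $x$ belongs to Client},\\ 1/Q&\text{if $x$ is free},\\ 0&\text{if $x$ belongs to Waiter},\end{cases}
\qquad w(A)=\prod_{x\in A}w(x).
$$
For a finite family $\mathcal A$ of sets, with repetitions allowed, let $\Phi(\mathcal A)=\sum_{A\in\mathcal A}w(A)$.

Suppose Waiter offers $S$ and Client takes $z$. A set with $A\cap S=\{z\}$ has its weight multiplied by $Q$, and every other set meeting $S$ gets weight zero. Therefore the new potential $\Phi'$ satisfies
$$
\Phi'-\Phi=G(z)-R,\qquad
G(z)=Q\!\!\sum_{A:\,A\cap S=\{z\}}\!\!w(A),\qquad
R=\!\!\sum_{A:\,A\cap S\ne\emptyset}\!\!w(A).
\tag{1}
$$
From these definitions,
$$
\frac1Q\sum_{z\in S}G(z)\le R. \tag{2}
$$

Let $\mathcal F$ be the family of winning sets, which are distinct and nonempty. Define
$$
\mu=\sum_{A\in\mathcal F}Q^{-|A|},
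\qquad
\Delta=\sum_{\substack{(A,B)\in\mathcal F^2\\ A\ne B,\ A\cap B\ne\emptyset}}Q^{-|A\cup B|}.
$$

**Lemma 4 (Beck [3]; see [5, 8]).** If $\mu<1$, then Client wins.

*Proof.* Initially $\Phi(\mathcal F)=\mu$. By (1) and (2), Client can always choose so that $\Phi(\mathcal F)$ does not increase. Giving the leftover elements to Waiter does not increase it either. At the end, $\Phi(\mathcal F)$ is the number of winning sets that Client owns. ∎

The constant $1$ in this lemma is asymptotically sharp whenever the winning sets have bounded size and overlap little.

**Theorem 5.** For every integer $k\ge1$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. If all winning sets have size at most $k$, and
$$
\mu\ge1+\varepsilon,\qquad \Delta\le\delta,\qquad Q\ge1/\delta,
$$
then Waiter wins.

The main step is that Waiter can keep two potentials almost constant at the same time. What matters in the next lemma is that the exponent $4/3$ exceeds $1$, so the errors are summable over the game.

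**Lemma 6.** Let $\mathcal A_1,\mathcal A_2$ be families of sets of size at most $k$, with repetitions allowed, and write $\Phi_i=\Phi(\mathcal A_i)$. Suppose there are $tQ$ free elements, where $t\ge4096$ is real. Then Waiter has an offer such that, whatever Client takes,
$$
|\Phi_i'-\Phi_i|\le260k^2t^{-4/3}\,\Phi_i\qquad(i=1,2).
$$

*Proof.* For distinct free elements $x,y$, define
$$
d_i(x)=Q\sum_{\substack{A\in\mathcal A_i\\ x\in A}}w(A),
\qquad
d_i(x,y)=Q\sum_{\substack{A\in\mathcal A_i\\ x,y\in A}}w(A).
$$
Summing over free elements gives
$$
\sum_x d_i(x)\le kQ\Phi_i,
\qquad
\sum_{y\ne x}d_i(x,y)\le k\,d_i(x).
\tag{3}
$$

*Step 1: many elements with nearly equal influence.* By (3), for each $i$ at most a quarter of the free elements have $d_i(x)>4k\Phi_i/t$. So at least $tQ/2$ free elements satisfy
$$
d_i(x)\le4k\Phi_i/t\qquad(i=1,2). \tag{4}
$$
Let $r=\lceil t^{1/3}\rceil\le2t^{1/3}$, and divide each interval $[0,4k\Phi_i/t]$ into $r$ equal pieces. By the pigeonhole principle, there is a set $W$ of free elements satisfying (4) such that
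$$
|W|\ge\frac{tQ}{2r^2}\ge\frac{t^{1/3}Q}{8}\ge2Q
$$
and
$$
\max_{x\in W}d_i(x)-\min_{x\in W}d_i(x)\le\frac{4k\Phi_i}{tr}\qquad(i=1,2). \tag{5}
$$

*Step 2: an offer with little interaction.* Let $T$ be a uniformly random $2Q$-element subset of $W$. Conditional on $x\in T$, each other element of $W$ lies in $T$ with probability
$$
\frac{2Q-1}{|W|-1}\le\frac{2Q}{|W|}\le\frac{4r^2}{t}.
$$
By (3) and (4),
$$
\mathbb E\Big[\sum_{y\in T\setminus\{x\}}d_i(x,y)\ \Big|\ x\in T\Big]\le\frac{16k^2r^2\Phi_i}{t^2}.
$$
Put $\gamma_i=64k^2r^2\Phi_i/t^2$. Call $x\in T$ *good* if $\sum_{y\in T\setminus\{x\}}d_i(x,y)\le\gamma_i$ for both $i$.

By Markov's inequality, conditional on $x\in T$, the element $x$ is good with probability at least $1/2$. Hence some choice of $T$ has at least $Q$ good elements. Waiter offers a set $S$ consisting of $Q$ of them.

*Step 3: the change in potential.* Fix $i$, and use the notation of (1) for the family $\mathcal A_i$. For every $z\in S$,
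$$
d_i(z)\ \ge\ G(z)\ \ge\ d_i(z)-\sum_{y\in S\setminus\{z\}}d_i(z,y)\ \ge\ d_i(z)-\gamma_i.
$$
By the union bound and (2),
$$
\frac1Q\sum_{z\in S}d_i(z)\ \ge\ R\ \ge\ \frac1Q\sum_{z\in S}G(z).
$$
Thus $R$ and all the numbers $G(z)$ lie in the interval $[\min_W d_i-\gamma_i,\ \max_W d_i]$. Now (1) and (5) give
$$
|\Phi_i'-\Phi_i|\le\Big(\frac{4k}{tr}+\frac{64k^2r^2}{t^2}\Big)\Phi_i\le260k^2t^{-4/3}\Phi_i .
$$
This proves the lemma. ∎

*Proof of Theorem 5.* Choose $0<\eta<\ln2$ with $(1-\eta)(1+\varepsilon)\ge1+\varepsilon/2$. Then choose an integer $J\ge4096$ such that
$$
260(2k)^2\sum_{j\ge J}j^{-4/3}\le\eta .
$$
Finally choose $\delta>0$ such that
$$
2k\delta+\sqrt{2k\delta J}+J\delta\le\varepsilon/2. \tag{6}
$$

Let $\mathcal G$ contain one copy of $A\cup B$ for each ordered pair of distinct intersecting sets $A,B\in\mathcal F$. Its members have size at most $2k$. Initially $\Phi(\mathcal F)=\mu$ and $\Phi(\mathcal G)=\Delta$.

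As long as at least $JQ$ elements are free, Waiter applies Lemma 6 to $\mathcal F$ and $\mathcal G$. The parameter $t$ decreases by exactly one in each round, so the relative errors sum to at most $\eta$. Over this whole phase, each potential is therefore multiplied by a factor in $[1-\eta,\exp\eta]$. Waiter reaches a position with fewer than $JQ$ free elements in which
$$
\Phi(\mathcal F)\ge1+\varepsilon/2,\qquad \Phi(\mathcal G)\le2\delta. \tag{7}
$$

We may assume that Client does not yet own a winning set. Let $D$ be the set of free elements that would complete a winning set for him. It suffices to prove $|D|\ge Q$, since Waiter then wins by offering $Q$ elements of $D$.

For a free element $x$, put
$$
d(x)=\sum_{\substack{A\in\mathcal F\\x\in A}}w(A\setminus\{x\}),
\qquad
P(x)=\sum_{\substack{(A,B)\in\mathcal F^2\\A\ne B,\ x\in A\cap B}}w(A\setminus\{x\})\,w(B\setminus\{x\}).
$$
All weights lie in $[0,1]$, so each term of $P(x)$ is at most $Q\,w(A\cup B)$. Each pair $(A,B)$ occurs for at most $k$ elements $x$. By (7),
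$$
\sum_xP(x)\le kQ\,\Phi(\mathcal G)\le2k\delta Q. \tag{8}
$$

We bound $d(x)$ in two cases.

- If $x\in D$, one term of $d(x)$ equals $1$. Pairing it with the other terms gives $d(x)\le1+P(x)$.
- If $x\notin D$, every term of $d(x)$ is at most $1/Q$. Hence $d(x)^2\le P(x)+d(x)/Q$, which implies $d(x)\le\sqrt{P(x)}+1/Q$.

Every winning set of positive weight contains a free element, so $Q\,\Phi(\mathcal F)\le\sum_xd(x)$. There are fewer than $JQ$ free elements. Using (7), (8), the Cauchy–Schwarz inequality and $\delta Q\ge1$, we obtain
$$
\begin{aligned}
(1+\varepsilon/2)Q
&\le |D|+\sum_xP(x)+\sum_x\sqrt{P(x)}+J\\
&\le |D|+\big(2k\delta+\sqrt{2k\delta J}+J\delta\big)Q .
\end{aligned}
$$
By (6), $|D|\ge Q$. ∎

## 4. Proofs of Theorems 2 and 3

If Waiter wins a Waiter–Client game with some bias, she also wins with every smaller bias. She offers a subset of each prescribed offer and treats the omitted elements as her own. For each lower bound it therefore suffices to consider a single value of $Q$.

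*Proof of Theorem 2.* We have $g_L(1/2)<1$, and $g_L(c)>1$ for large $c$, so $0<c_L<\infty$. The number of $\ell$-cycles in $K_n$ is
$$
\frac{n(n-1)\cdots(n-\ell+1)}{2\ell}.
$$

Let $0<c<c_L$ and $Q\ge n/c$. Then $\mu\le g_L(c)<1$, so Client wins by Lemma 4.

Now let $c>c_L$ and $Q=\lfloor n/c\rfloor$. For any $c'\in(c_L,c)$ we have $g_L(c')\ge1$, so
$$
g_L(c)\ge(c/c')^3g_L(c')>1.
$$
Choose a finite set $L'\subseteq L$ and $\varepsilon>0$ with $g_{L'}(c)\ge1+2\varepsilon$. Let $\mathcal F$ consist of the cycles with length in $L'$. These sets have bounded size, and $\mu\to g_{L'}(c)$ as $n\to\infty$.

The union of two distinct cycles sharing an edge is connected, has minimum degree at least $2$, and is not a cycle. It therefore has more edges than vertices. There are $O(n^s)$ such pairs in $\mathcal F$ whose union has $s$ vertices, and each contributes at most $Q^{-s-1}$ to $\Delta$. Since $s\le2\max L'$, we get $\Delta=O(1/n)$.

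By Theorem 5, Waiter wins for all large $n$. Letting $c$ tend to $c_L$ from both sides proves the formula. The equations in the table follow by summing the series $g_L$. ∎

*Proof of Theorem 3.* A strictly balanced graph with an edge has no isolated vertices, so its copies can be identified with their edge sets. Their number is
$$
N=(1+o(1))\,n^v/|\operatorname{Aut}H|,
$$
and $\mu=NQ^{-e}$. If $Q>N^{1/e}$, Client wins by Lemma 4.

Fix $0<\eta<1$ and take $Q=\lfloor(1-\eta)N^{1/e}\rfloor=\Theta(n^{v/e})$. Then $Q\to\infty$ and $\mu\ge(1-\eta)^{-e}>1$.

Suppose two distinct copies share $v'$ vertices and $e'\ge1$ edges. Their intersection is a proper subgraph of $H$, so $e'/v'<e/v$. All pairs with these parameters contribute
$$
O\big(n^{2v-v'}Q^{-2e+e'}\big)=O\big(n^{-v'+e'v/e}\big)=o(1)
$$
to $\Delta$. There are boundedly many choices of $(v',e')$, so $\Delta=o(1)$. By Theorem 5, Waiter wins for all large $n$. Since $\eta$ was arbitrary, the theorem follows. ∎

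## 5. A remaining question

Our results do not settle the Maker–Breaker odd cycle game of Bednarska and Pikhurko [4]. Its threshold lies between $\big((4-\sqrt6)/5-o(1)\big)n$ and $\lceil n/2\rceil-1$ [7]. The proof of Theorem 1 uses the fact that the edges removed in a round are fixed before Client chooses. Breaker removes edges after seeing Maker's move, so the averaging step does not apply to that game.

## References

1. G. Adamski and M. Bednarska-Bzdęga, *Online size Ramsey numbers: Odd cycles vs connected graphs*, arXiv preprint, November 2021.
2. J. Beck, *Positional games and the second moment method*, Combinatorica 22 (2002), 169–216.
3. J. Beck, *Combinatorial Games: Tic-Tac-Toe Theory*, Cambridge University Press, 2008.
4. M. Bednarska and O. Pikhurko, *Odd and even cycles in Maker–Breaker games*, European J. Combin. 29 (2008), 742–745.
5. M. Bednarska-Bzdęga, D. Hefetz, M. Krivelevich and T. Łuczak, *Manipulative waiters with probabilistic intuition*, Combin. Probab. Comput. 25 (2016); arXiv:1407.8391.
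6. M. Bednarska-Bzdęga, D. Hefetz and T. Łuczak, *Picker–Chooser fixed graph games*, J. Combin. Theory Ser. B 119 (2016).
7. J. Corsten, A. Mond, A. Pokrovskiy, C. Spiegel and T. Szabó, *On the odd cycle game and connected rules*, European J. Combin. 89 (2020); arXiv:1906.04024.
8. D. Hefetz, M. Krivelevich and W. E. Tan, *Waiter–Client and Client–Waiter planarity, colorability and minor games*, Discrete Math. 339 (2016); arXiv:1412.1346.
9. R. Nenadov, *Probabilistic intuition holds for a class of small subgraph games*, Proc. Amer. Math. Soc. 151 (2023).
10. R. Nenadov, *Probabilistic and game thresholds*, arXiv:2610.30730 (2026).
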